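\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\vr}{\varrho}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Uniqueness for the 3D fluid-rigid body interaction problem:
the full Prodi-Serrin range and failure at contact}
\author{Claude}
\date{Autonomous unpublished manuscript}
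\maketitle

\begin{abstract}
We consider a rigid body in a bounded 3D container filled with an incompressible
Navier-Stokes fluid, with no-slip coupling. We prove that a weak solution in $L^r(L^s)$,
$3/s+2/r=1$, is unique among Leray-Hopf weak solutions up to its first contact time. This
holds in the whole range $3\le s\le\infty$, with no smallness condition and no assumption
on the second solution. We then show that uniqueness can fail after the first contact. For
smooth boundaries, zero external force and a body that starts away from the wall, we
construct two different solutions with the same data. Both belong to every Prodi-Serrin
class and both satisfy the energy equality.
\end{abstract}

\section{Introduction}

The motion of a rigid body in a viscous incompressible fluid is described by the
Navier-Stokes equations in a moving domain, coupled with Newton's laws. Weak solutions of
Leray-Hopf type exist until the body touches the wall \cite{CST}. They can be continued by
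letting the body stick to the wall (see \cite{Fe}, and \cite{BN} for a recent use of this
rule). Strong solutions exist locally in time \cite{Ta}.

Uniqueness is harder than in a fixed domain, because two solutions occupy different fluid
regions. Glass and Sueur \cite{GS} proved uniqueness of weak solutions before contact in 2D,
and a 3D weak-strong result for slip coupling is given in \cite{CNM}. Muha, Ne\v casov\'a and
Rado\v sevi\'c \cite{MNR} proved that two weak solutions coincide if one of them belongs to
$L^r(L^s)$ with $3/s+2/r=1$, $3<s<\infty$, and if both bodies stay away from the wall. They
studied the regularity of such solutions in \cite{MNR2}. Maity and Takahashi \cite{MT}
obtained uniqueness, including the critical case, for a ball in a fluid filling $\R^3$. There
a translation fixes the domain and contact cannot occur. For the Navier-Stokes equations
without a body, the endpoint $s=3$ is due to Kozono and Sohr \cite{KS}.

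Concerning contact, Starovoitov \cite{St} constructed two different weak solutions after a
collision, in 2D and with a singular external force chosen for the purpose. This does not
decide whether an unforced solution in a Prodi-Serrin class can lose uniqueness. Indeed,
viscosity often prevents contact altogether, as it does for a ball above a plane \cite{HT09}.
Hillairet and Takahashi \cite{HT10} found, however, that a ball falling under gravity can have
a \emph{grazing} collision, and that contact implies blow-up of strong solutions.

It is therefore natural to ask whether the theorem of \cite{MNR} holds for all
$s\in[3,\infty]$ and without the distance assumptions. We show that both endpoints can be
included and that the assumption on the weak solution can be dropped. We also show that the
assumption on the regular solution cannot be dropped, even when both solutions are regular.
We do not treat slip coupling.

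The results are stated at the end of this section. Uniqueness is proved in
Section~\ref{Sec:main} and the counterexample is constructed in Section~\ref{Sec:contact}.
Four technical lemmas are proved in the Appendix.

\subsection{Formulation of the problem}

Let $\Omega,S_0\subset\R^3$ be bounded $C^{2,1}$ domains with $\overline{S_0}\subset\Omega$.
The body moves by isometries $B(t,y)=q(t)+\mathbb Q(t)(y-q(0))$, where $q$ is its center of
mass, $\mathbb Q(t)\in SO(3)$ and $B(0,\cdot)=\mathrm{id}$. We write
\[
S(t)=B(t,S_0),\qquad \Omega_F(t)=\Omega\setminus\overline{S(t)},\qquad
u_S=\partial_tB\circ B^{-1}=q'+\omega\times(x-q).
\]
The fluid has unit density and viscosity. The body has constant density $\vr_S>0$, mass $m_S$
and inertia tensor $\mathbb J$. Let $\D u=\frac12(\nabla u+\nabla u^T)$ and
$\mathbb T=-p\mathbb I+2\D u$, and let $n$ be the normal pointing out of the fluid. The system is
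\begin{equation}\label{FSI}
\begin{aligned}
&\partial_tu+u\cdot\nabla u=\divg\mathbb T,\quad \divg u=0\quad\text{in }\Omega_F(t),\\
&m_Sq''=-\int_{\partial S(t)}\mathbb Tn,\qquad
(\mathbb J\omega)'=-\int_{\partial S(t)}(x-q)\times\mathbb Tn,\\
&u=u_S\ \text{ on }\partial S(t),\qquad u=0\ \text{ on }\partial\Omega,\qquad u(0)=u_0 .
\end{aligned}
\end{equation}
We extend $u$ by $u_S$ in $S(t)$ and by zero outside $\Omega$. Let $\vr=\vr_S$ in $S(t)$ and
$\vr=1$ elsewhere. We denote the scalar product and norm of $L^2(\Omega)$ by $(\cdot,\cdot)$
and $\|\cdot\|$, their versions with weight $\vr(t)$ by $(\cdot,\cdot)_\vr$ and
$\|\cdot\|_\vr$, and the $L^p$ norm by $\|\cdot\|_p$. Set
\[
H(t)=\{v\in L^2(\Omega):\ \divg v=0\text{ in }\R^3,\ \D v=0\text{ in }S(t)\},\qquad
V(t)=H(t)\cap H^1_0(\Omega).
\]

\begin{definition}\label{def}
Let $u_0\in H(0)$. A pair $(u,B)$ is a weak solution of \eqref{FSI} on $[0,T]$ if:

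1) $B$ is absolutely continuous in time, $S(t)\subset\Omega$, and $u=u_S$ in $S(t)$.

2) $u\in L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;V(t))$ and
\[
\int_0^T\big\{(u,\partial_t\psi+u\cdot\nabla\psi)_\vr-(\nabla u,\nabla\psi)\big\}\,dt
=-(u_0,\psi(0))_\vr
\]
for all $\psi\in H^1(0,T;H^1_0(\Omega))$ with $\psi(t)\in V(t)$ and $\psi(T)=0$.

3) For almost every $t$,
\begin{equation}\label{EI}
\tfrac12\|u(t)\|_\vr^2+\int_0^t\|\nabla u\|^2\le\tfrac12\|u_0\|_\vr^2 .
\end{equation}
\end{definition}

Since $2(\D u,\D\psi)=(\nabla u,\nabla\psi)$ on $V(t)$, for $\vr_S=1$ this is the definition
used in \cite{MNR}. By \eqref{EI}, $B$ is Lipschitz in time. Our results are the following.

\begin{teo}\label{T1}
Let $(u_1,B_1)$ and $(u_2,B_2)$ be weak solutions on $[0,T]$ with the same data. Let $T_*$ be
the first time at which $\overline{S_2(t)}$ meets $\partial\Omega$, with $T_*=T$ if there is
none. Assume that
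\begin{equation}\label{PS}
u_2\in L^r_{\rm loc}([0,T_*);L^s(\Omega)),\qquad \frac3s+\frac2r=1,\quad 3\le s\le\infty .
\end{equation}
Then $(u_1,B_1)=(u_2,B_2)$ on $(0,T_*)$.
\end{teo}

\begin{teo}\label{T2}
For every $\vr_S>0$ there are $C^\infty$ domains $\Omega$, $S_0$ with
$\overline{S_0}\subset\Omega$, a datum $u_0\in V(0)\cap C^\infty(\overline{\Omega_F(0)})$,
times $0<T_*<T$, and weak solutions $(u_1,B_1)$, $(u_2,B_2)$ on $[0,T]$ with these data, such
that:
\begin{itemize}
\item[(i)] both solutions satisfy \eqref{EI} with equality for all $t$, and
\[
u_1,u_2\in H^1(0,T;L^2(\Omega))\cap L^\infty(0,T;H^1_0(\Omega))\cap L^4(0,T;L^\infty(\Omega));
\]
\item[(ii)] the solutions coincide on $[0,T_*]$, and $T_*$ is their first contact time;
\item[(iii)] the first body stays in contact with $\partial\Omega$ on $[T_*,T]$, whereas
$\overline{S_2(T)}\subset\Omega$.
\end{itemize}
In particular, $u_1\ne u_2$, although both belong to $L^r(0,T;L^s(\Omega))$ for every pair
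$(r,s)$ in \eqref{PS}.
\end{teo}

\begin{remark}
There is no impact in Theorem~\ref{T2}: the body reaches the wall with zero velocity. During
contact, test functions cannot translate the body. Definition~\ref{def} therefore allows a
reaction of the wall that does no work, and this is what makes the first solution possible.
We make no claim of $L^2(H^2)$ regularity up to contact; compare \cite{HT10}.
\end{remark}

The proof of Theorem~\ref{T1} uses the change of variables of \cite{IW,Ta}. As in
\cite{GS,MNR}, we exploit the fact that the errors it creates carry a factor $t$. We use only
solenoidal test functions, so no pressure has to be constructed. For $s=3$ we follow the
continuation scheme of \cite{KS}. It requires a local theory for $L^3$ data, which we obtain
with time weights in the spirit of \cite{Ka}.

For Theorem~\ref{T2} we take the idea of a grazing passage from \cite{HT10}, and the sticking
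continuation from \cite{Fe}. The body velocity is extended by a lubrication profile, as in
\cite{HT09,HT10,HK}; see also \cite{DLTZ} for derivative bounds on Stokes flows driven by
nearly touching bodies. The main new tool is an $H^2$ estimate for the Stokes problem with
general $L^2$ forcing, whose constant stays bounded as the gap closes (Lemma~\ref{L:Stokes}).

\section{Proof of the uniqueness theorem}\label{Sec:main}

Until Section~\ref{Sec:closing}, all motions are Lipschitz in time and satisfy
$d(S(t),\partial\Omega)\ge\delta>0$ on $[0,T]$. Fix $\eta\in C_c^\infty(\Omega)$ with $\eta=1$
where $d(x,\partial\Omega)\ge\delta/2$. For a rigid field $\xi=a+\omega\times x$ put
\[
\Ext\xi=\tfrac12\curl\big(\eta\,(a\times x-|x|^2\omega)\big).
\]
Let $\Lambda=\Ext u_S$ and let $X(t)$ be the flow of $\Lambda$. It is a volume preserving
diffeomorphism of $\Omega$, Lipschitz in time with values in every $C^k(\overline\Omega)$. It
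equals $B(t)$ near $\overline{S_0}$ and the identity near $\partial\Omega$. For such a family
of diffeomorphisms $\Phi(t)$ we write $\Phi_*v=(\nabla\Phi\,v)\circ\Phi^{-1}$. This operation
preserves solenoidal fields, and the chain rule gives
\begin{equation}\label{push}
\partial_t(\Phi_*v)=\Phi_*\partial_tv-[\partial_t\Phi\circ\Phi^{-1},\Phi_*v],
\qquad [a,b]:=a\cdot\nabla b-b\cdot\nabla a .
\end{equation}
In particular, $X_*$ maps $H(0)$ onto $H(t)$ and $V(0)$ onto $V(t)$. We use the classes
\begin{align*}
\cT(t_1,t_2)&=H^1(t_1,t_2;L^2(\Omega))\cap L^4(t_1,t_2;V(t)),\\
\cS(t_1,t_2)&=\{v\in L^\infty(t_1,t_2;V(t)):\ \cN(v)\in L^2(t_1,t_2)\},
\qquad \cN(v):=\|\partial_tv\|+\|v\|_{H^2(\Omega_F(t))}.
\end{align*}
If $b\in L^2(0,T;V(t))$ equals $u_S$ in $S(t)$ and $v,\psi\in\cT(0,T)$, then
\begin{equation}\label{transport}
\frac d{dt}(v,\psi)_\vr=(\partial_tv+b\cdot\nabla v,\psi)_\vr
+(v,\partial_t\psi+b\cdot\nabla\psi)_\vr .
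\end{equation}
This follows from the Reynolds theorem on $S(t)$ and from
$\int_\Omega b\cdot\nabla(v\cdot\psi)=0$. It remains true in the presence of contact.

We say that a field $b$ has \emph{property} (P) on $(0,T)$ if
\begin{equation}\tag{P}
b=b^\flat+b^\sharp,\qquad \|b^\flat\|_{L^\infty(0,T;L^3)}\le\eps_0,\qquad
b^\sharp\in L^2(0,T;L^\infty).
\end{equation}
The small constant $\eps_0>0$ depends only on $\Omega$, $S_0$, $\vr_S$, $\delta$, and on upper
bounds for $T$ and for the rigid velocities. It is not affected by shortening the time interval.

\subsection{Weak formulation and relative energy}

The first lemma is proved in Appendix~\ref{A:weak}.

\begin{lemma}\label{L:weak}
After a modification on a null set of times, a weak solution $u$ is weakly continuous in
$L^2(\Omega)$, $u(t)\in H(t)$ and $u(0)=u_0$. For $0\le t_1<t_2\le T$ and
$\psi\in\cT(t_1,t_2)$,
\begin{equation}\label{weak}
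(u,\psi)_\vr\Big|_{t_1}^{t_2}
=\int_{t_1}^{t_2}\big\{(u,\partial_t\psi+u\cdot\nabla\psi)_\vr-(\nabla u,\nabla\psi)\big\}.
\end{equation}
\end{lemma}

We always use this representative. Define
\[
\cR(U;\phi)=(\partial_tU+U\cdot\nabla U,\phi)_\vr+(\nabla U,\nabla\phi).
\]

\begin{lemma}\label{L:rel}
Let $u$ be a weak solution. Let $U\in C([0,T];L^2)\cap L^2(0,T;H^1_0)$ satisfy $U(0)=u_0$ and
$U\in\cT(\tau,T)$ for all $\tau>0$. Then $w=u-U$ satisfies, for almost every $t$,
\begin{equation}\label{rel}
\tfrac12\|w(t)\|_\vr^2+\int_0^t\|\nabla w\|^2
\le\int_0^t|\cR(U;w)|+\int_0^t\!\!\int_\Omega|U||w||\nabla w| .
\end{equation}
\end{lemma}

\begin{proof}
Expand $\|u-U\|_\vr^2$. Use \eqref{EI} on $(0,t)$. On $(\tau,t)$ use \eqref{weak} with
$\psi=U$ and \eqref{transport} with $b=u$, $v=\psi=U$. Both $(u,U)_\vr(\tau)$ and
$\|U(\tau)\|_\vr^2$ tend to $\|u_0\|_\vr^2$ as $\tau\to0$, so
\[
\tfrac12\|w(t)\|_\vr^2+\int_\tau^t\|\nabla w\|^2
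\le o(1)-\int_\tau^t\big\{\cR(U;w)+(w\cdot\nabla U,w)_\vr\big\}.
\]
Since $\D U=0$ in $S(t)$, we have
$(w\cdot\nabla U,w)_\vr=(w\cdot\nabla U,w)=-(w\cdot\nabla w,U)$.
\end{proof}

If $U=U^\flat+U^\sharp$ and $\|U^\flat\|_3$ is below an absolute constant, the H\"older and
Sobolev inequalities give
\begin{equation}\label{tri}
\int_\Omega|U||w||\nabla w|\le\tfrac12\|\nabla w\|^2+\|U^\sharp\|_\infty^2\|w\|^2 .
\end{equation}

\subsection{Regularity and energy equality}

Let the motion be given, and let $b\in L^2(0,T;V(t))$ equal $u_S$ in $S(t)$ and have property
(P). One such field is $b=\Lambda$. Consider the linear problem
\begin{equation}\label{lin}
(\partial_tv+b\cdot\nabla v,\phi)_\vr+(\nabla v,\nabla\phi)=(f,\phi)
\quad\text{for a.e. }t\text{ and all }\phi\in V(t),\qquad v(0)=v_0 .
\end{equation}
The next lemma is proved in Appendix~\ref{A:lin}.

\begin{lemma}\label{L:lin}
(a) If $v_0\in V(0)$ and $f\in L^2(0,T;L^2)$, then \eqref{lin} has a unique solution in
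$\cS(0,T)$.

(b) The solution map extends linearly to $v_0\in H(0)$ and $f\in L^1(0,T;L^2)$ with
$\sqrt tf\in L^2(0,T;L^2)$. The resulting $v$ is a limit of solutions from (a) in
$C([0,T];L^2)\cap L^2(0,T;H^1_0)$. It lies in $\cS(\tau,T)$ for all $\tau>0$, solves
\eqref{lin}, and satisfies
\begin{multline}\label{linest}
\|v(t)\|^2+t\|\nabla v(t)\|^2+\int_0^t\big(\|\nabla v\|^2+\tau\,\cN(v)^2\big)d\tau\\
\le C\Big(\|v_0\|^2+\Big(\int_0^t\|f\|\,d\tau\Big)^2+\int_0^t\tau\|f\|^2d\tau\Big).
\end{multline}
\end{lemma}

\begin{proposition}\label{P:reg}
Let $u$ be a weak solution.

(a) If $u$ has property (P), then $u\in C([0,T];L^2)$, $u\in\cS(\tau,T)$ for all $\tau>0$, and
$\sqrt t\,(\partial_tu+u\cdot\nabla u)\in L^2(0,T;L^2)$.

(b) If $u\in L^4(0,T;L^4)$, then \eqref{EI} holds with equality for every $t\in[0,T]$.
\end{proposition}

\begin{proof}
We use a duality argument. Suppose $w\in L^\infty(0,T;L^2)\cap L^2(0,T;V(t))$ satisfies
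\begin{equation}\label{dual}
\int_0^T\big\{(w,\partial_t\psi+b\cdot\nabla\psi)_\vr-(\nabla w,\nabla\psi)\big\}=0
\quad\text{for all }\psi\in\cS(0,T)\text{ with }\psi(T)=0 .
\end{equation}
Lemma~\ref{L:lin}(a), applied to the time-reversed motion, gives such a $\psi$ with
$-(\partial_t\psi+b\cdot\nabla\psi,\phi)_\vr+(\nabla\psi,\nabla\phi)=(w,\phi)$ for
$\phi\in V(t)$. Taking $\phi=w(t)$ shows that $w=0$.

(a) Let $v$ be given by Lemma~\ref{L:lin}(b) with $b=u$, $v_0=u_0$ and $f=0$. By
\eqref{transport} and \eqref{weak}, $u-v$ satisfies \eqref{dual}. Hence $u=v$. The claim
follows from \eqref{linest}, because
$\|u\cdot\nabla u\|\le C\cN(u)+\|u^\sharp\|_\infty\|\nabla u\|$.

(b) Define $g\in L^2(0,T;H^{-1}(\Omega))$ by
$\langle g,\psi\rangle=(u,(u-\Lambda)\cdot\nabla\psi)$. Choose $f_k\in L^2(0,T;L^2)$ with
$f_k\to g$ in $L^2(0,T;H^{-1})$, and $v_{0,k}\in V(0)$ with $v_{0,k}\to u_0$ in $L^2$. By
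\eqref{transport}, the corresponding solutions of \eqref{lin} with $b=\Lambda$ satisfy
\[
\tfrac12\tfrac d{dt}\|v_k\|_\vr^2+\|\nabla v_k\|^2=(f_k,v_k),
\]
and the same identity holds for their differences. So they converge in
$C([0,T];L^2)\cap L^2(0,T;H^1_0)$ to some $v$. Since $u-\Lambda=0$ in $S(t)$, the difference
$u-v$ satisfies \eqref{dual} with $b=\Lambda$. Hence $u=v$. We pass to the limit in the energy
identity and use $\langle g,u\rangle=0$.
\end{proof}

\subsection{The transformed solution}

\begin{proposition}\label{P:uniq}
Let $(u_i,B_i)$, $i=1,2$, be weak solutions with the same data and
$d(S_i(t),\partial\Omega)\ge\delta$. If $u_2$ has property (P), then $(u_1,B_1)=(u_2,B_2)$.
\end{proposition}

\begin{proof}
Let $\xi_i$ be the rigid velocities, $\Lambda_i=\Ext\xi_i$, and let $X_i$ be their flows. Put
\[
\Phi=X_1\circ X_2^{-1},\qquad U=\Phi_*u_2,\qquad w=u_1-U,\qquad
\Xi=\partial_t\Phi\circ\Phi^{-1}=\Lambda_1-\Phi_*\Lambda_2 .
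\]
By Proposition~\ref{P:reg}(a), $U$ is admissible in Lemma~\ref{L:rel} for $u=u_1$. Fix a norm
on the space of rigid fields, and let
\[
d(t)=\int_0^t|\xi_1-\xi_2|,\qquad m(t)=\operatorname*{ess\,sup}_{(0,t)}\|w\| .
\]
Gronwall's lemma for the flows and their derivatives gives $\|\Phi-\mathrm{id}\|_{C^2}\le Cd$.
Therefore $\|\Xi-(\Lambda_1-\Lambda_2)\|_{C^1}\le Cd$. In $S_1(t)$ we have $w=\Xi$ and
$\Lambda_1-\Lambda_2=\xi_1-\xi_2$. Hence $d'\le C(\|w\|+d)$, and so
\begin{equation}\label{dm}
d(t)\le Ct\,m(t),\qquad \|\Xi(t)\|_{C^1}\le Cm(t).
\end{equation}

Let $\phi=\Phi_*^{-1}w\in V_2(t)$ and $h=\partial_tu_2+u_2\cdot\nabla u_2$. Since $u_2$ solves
\eqref{lin} with $b=u_2$ and $f=0$,
\begin{equation}\label{eq2}
(h,\phi)_{\vr_2}+(\nabla u_2,\nabla\phi)=0 .
\end{equation}
By \eqref{push} and the chain rule,
\[
\big(\partial_tU+U\cdot\nabla U+[\Xi,U]\big)\circ\Phi=\nabla\Phi\,h+\nabla^2\Phi(u_2,u_2).
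\]
We change variables in $\cR(U;w)$, use $\vr_1\circ\Phi=\vr_2$, and subtract \eqref{eq2}.
Together with \eqref{dm} this gives
\begin{align*}
|\cR(U;w)|&\le Cd\big(\|h\|+\|u_2\|_4^2\big)\|w\|+Cd\,\|\nabla u_2\|\|\nabla w\|
+C\|\Xi\|_{C^1}\|\nabla u_2\|\|w\|\\
&\le\tfrac12\|\nabla w\|^2+C\big(1+t\|h\|+\|\nabla u_2\|^2\big)m^2 .
\end{align*}
The last bracket is integrable by Proposition~\ref{P:reg}(a). For small $\eps_0$, \eqref{tri}
applies with $U^\flat=\Phi_*u_2^\flat$. Thus \eqref{rel} gives $m(t)^2\le\int_0^tk\,m^2$ with
$k\in L^1(0,T)$. Hence $m=0$. Then $d=0$, so $B_1=B_2$, $\Phi=\mathrm{id}$ and $u_1=u_2$.
\end{proof}

\subsection{Initial velocity in $L^3$}

\begin{proposition}\label{P:L3}
Every weak solution $(u,B)$ with $u_0\in H(0)\cap L^3(\Omega)$ has property (P) on some
interval $(0,T_0)$, $T_0>0$.
\end{proposition}

\begin{proof}
We keep the motion $B$ fixed. We construct a field $U$ with property (P) such that
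$\cR(U;\cdot)=0$ on $V(t)$, and then show that $U=u$.

\medskip\noindent\textbf{Step 1: the linear part.}
Let $\Omega_F=\Omega_F(0)$ and $\Lambda_0=\Ext(u_0|_{S_0})$. Then
$u_0-\Lambda_0\in L^3_\sigma(\Omega_F)$. By \cite{FS}, the Dirichlet Stokes operator on
$L^3_\sigma(\Omega_F)$, with domain $W^{2,3}\cap W^{1,3}_0\cap L^3_\sigma$, generates a
strongly continuous analytic semigroup. Let $Y(t)$ be the Stokes flow starting from
$u_0-\Lambda_0$, extended by zero. Then $Y\in C([0,T];L^3)\cap L^2(0,T;H^1_0)$. By
analyticity, density of the domain and interpolation,
\begin{equation}\label{Y}
t\|\partial_tY\|_3+t\|Y\|_{W^{2,3}(\Omega_F)}+t^{1/2}\|\nabla Y\|_3+t^{1/4}\|Y\|_6\to0
\qquad(t\to0).
\end{equation}
Put $Z=X_*(Y+\Lambda_0)$, so that $Z\in C([0,T];L^3)$ and $Z(0)=u_0$. We claim that there is
$f_0(t)\in H(t)$ such that
\begin{equation}\label{f0}
(\partial_tZ+\Lambda\cdot\nabla Z,\psi)_\vr+(\nabla Z,\nabla\psi)=(f_0,\psi)
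\quad\text{for }\psi\in V(t),\qquad \|f_0(t)\|=o(t^{-3/4}).
\end{equation}
It suffices to bound the left side by $o(t^{-3/4})\|\psi\|$. The smooth field $X_*\Lambda_0$
contributes $O(\|\psi\|)$. Write $\psi=X_*\phi$. By \eqref{push}, the contribution of $X_*Y$
differs from $(\partial_tY,\phi)+(\nabla Y,\nabla\phi)$ by at most
\[
C\big(t\|\partial_tY\|+\|Y\|+t\|Y\|_{H^2(\Omega_F)}\big)\|\phi\|\le C\|\phi\| .
\]
For the viscous term we used that $(\nabla X_*Y,\nabla X_*\phi)-(\nabla Y,\nabla\phi)$ is a
first order bilinear form whose coefficients are $O(t)$ in $C^1$. They vanish near
$\partial\Omega_F$, where $X$ is locally an isometry. So the derivative can be moved off
$\phi$ without boundary terms.

Next, let $\Delta\theta=0$ in $\Omega_F$ with $\partial_n\theta=\phi\cdot n$. The trace of
$\phi$ is determined by its rigid part, so
$\|\phi\|_{L^2(\partial\Omega_F)}+\|\nabla\theta\|_{H^1(\Omega_F)}\le C\|\phi\|$. Since
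$\phi-\nabla\theta$ is the Helmholtz projection of $\phi$ in $\Omega_F$,
\[
(\partial_tY,\phi)+(\nabla Y,\nabla\phi)
=\int_{\partial\Omega_F}\partial_nY\cdot(\phi-\nabla\theta)+\int_{\Omega_F}\nabla Y:\nabla^2\theta .
\]
By the trace inequality and \eqref{Y}, this is bounded by
$C\|\nabla Y\|^{1/2}\|Y\|_{H^2(\Omega_F)}^{1/2}\|\phi\|=o(t^{-3/4})\|\phi\|$. This proves
\eqref{f0}.

\medskip\noindent\textbf{Step 2: the nonlinear correction.}
With suprema over $0<t\le T_0$, define
\[
\|f\|_*=\sup t^{-1/4}\Big(\int_0^t\tau\|f\|^2d\tau\Big)^{1/2},\quad
|v|_*=\sup t^{1/4}\|v\|_6+\sup t^{-1/4}\Big(\int_0^t\tau^{1/2}\|\nabla v\|_3^2d\tau\Big)^{1/2}.
\]
H\"older's inequality gives $\|v\cdot\nabla w\|_*\le|v|_*|w|_*$. Summing over dyadic intervals
gives $\int_0^t\|f\|\le Ct^{1/4}\|f\|_*$. Let $\mathcal Gf$ be the solution from
Lemma~\ref{L:lin}(b) with $b=\Lambda$ and $v_0=0$. We combine \eqref{linest} with
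$\|v\|_6\le C\|\nabla v\|$, $\|v\|_3^2\le C\|v\|\|\nabla v\|$ and
$\|\nabla v\|_3^2\le C\|\nabla v\|\cN(v)$, and obtain
\[
|\mathcal Gf|_*+\sup\|\mathcal Gf(t)\|_3\le C\|f\|_*,
\]
with $C$ independent of $T_0$. By \eqref{Y} and \eqref{f0}, the number
$\mu=\|f_0\|_*+|Z|_*+|\Lambda|_*$ tends to zero with $T_0$. Hence, for small $T_0$, the map
\[
f\mapsto-f_0-\vr\,(Z+\mathcal Gf-\Lambda)\cdot\nabla(Z+\mathcal Gf)
\]
is a contraction of the ball $\|f\|_*\le2\mu$. Let $f$ be its fixed point and
$U=Z+\mathcal Gf$. Then $\cR(U;\phi)=0$ for all $\phi\in V(t)$. Moreover,
$\sup\|U(t)-u_0\|_3\to0$ as $T_0\to0$. Approximating $u_0$ in $L^3$ by a bounded field, we see
that $U$ has property (P) for small $T_0$. Now \eqref{rel}, \eqref{tri} and Gronwall's lemma
give $u=U$ on $(0,T_0)$.
\end{proof}

\subsection{Closing the argument}\label{Sec:closing}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $t_0\in[0,T_*]$ be the largest time such that the solutions coincide on $(0,t_0)$, and
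suppose $t_0<T_*$. Then $B_1=B_2$ on $[0,t_0]$. By continuity there are $t_1\in(t_0,T_*)$ and
$\delta>0$ such that both bodies stay at distance at least $\delta$ from $\partial\Omega$ on
$[0,t_1]$. This fixes $\eps_0$. By Lemma~\ref{L:weak}, $u_1(t_0)=u_2(t_0)\in H(t_0)$.

If $s>3$, then $u_2$ has property (P) on $(0,t_1)$. This is trivial for $s=\infty$. For
$s<\infty$ put
\[
\lambda(t)=\big(\eps_0^{-3}\|u_2(t)\|_s^s\big)^{1/(s-3)},\qquad
u_2^\flat=u_2\,1_{\{|u_2|>\lambda\}} .
\]
Then $\|u_2^\flat\|_3\le\eps_0$, and $\lambda^2=C\|u_2\|_s^r$ is integrable.

For any splitting we have
$\|u_2\|_4^4\le2\|u_2^\flat\|_3^2\|u_2\|_6^2+2\|u_2^\sharp\|_\infty^2\|u_2\|^2$. Taking
$u_2^\sharp=0$ when $s=3$, we see that $u_2\in L^4(0,t_1;L^4)$ for all $s\in[3,\infty]$. By
Proposition~\ref{P:reg}(b), $u_2$ satisfies the energy equality on $[0,t_1]$. Subtracting this
equality at time $t_0$ from \eqref{EI} shows that both solutions satisfy the energy inequality
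starting from $t_0$. So they are weak solutions on $[t_0,t_1]$ with the same data.

If $s=3$, weak continuity gives $u_2(t_0)\in L^3$, and Proposition~\ref{P:L3} gives (P) on an
interval $(t_0,t_0+T_0)$. In every case Proposition~\ref{P:uniq} shows that the solutions
coincide beyond $t_0$. This is a contradiction.
\end{proof}

\section{Non-uniqueness after contact}\label{Sec:contact}

In this section we prove Theorem~\ref{T2}. The body slides towards a position in which it
grazes the wall at two opposite points, while an eddy in the fluid pushes it back. We adjust
the initial position so that the body turns round exactly at contact.

\subsection{The geometry}

Write $x=(x',x_3)$. A set or a vector field is called \emph{symmetric} if it is invariant
under the reflections $x_2\mapsto-x_2$ and $x_3\mapsto-x_3$. For a field this means
$u(Rx)=Ru(x)$ for both reflections $R$. Choose smooth bounded symmetric domains $\Sigma$ and
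$\Omega$ such that $\overline\Sigma\setminus\{\pm e_3\}\subset\Omega$, the set
$\Omega\setminus\overline\Sigma$ is connected, and in a thin cylinder $\{|x'|<4r_0\}$
\[
\Sigma=\{|x_3|<1-\tfrac12|x'|^2\},\qquad \Omega=\{|x_3|<1+\tfrac12|x'|^2\}.
\]
One may take an ovoid inside a biconcave solid of revolution. For $0\le z\le z_*$, with $z_*$
small, put
\[
\Sigma_z=\Sigma+ze_1,\qquad F_z=\Omega\setminus\overline{\Sigma_z},\qquad
y=x'-\tfrac z2e_1,\qquad \gamma=|y|^2+\tfrac14z^2 .
\]
Then $\overline{\Sigma_z}\subset\Omega$ for $z>0$. The set $F_z\cap\{|y|<3r_0\}$ consists of
the gap
\[
G=\{|y|<3r_0,\ a_-<x_3<a_+\},\qquad a_-=1-\tfrac12|x'-ze_1|^2,\quad a_+=1+\tfrac12|x'|^2,
\]
and its mirror image. Its width is $a_+-a_-=\gamma$. From now on, constants do not depend on
$z$. Vertical segments in $F_z$ have length at most $C\gamma$. Hence, for $0<z\le z_*$,
$\alpha\in\R$ and $\phi\in H^1_0(F_z)$,
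\begin{equation}\label{Poincare}
\|\gamma^{\alpha-1}\phi\|\le C\|\gamma^\alpha\partial_3\phi\|,\qquad
\int_{F_z}\gamma^{-1}\le C,\qquad \int_{F_z}\gamma^{-2}\le C|\log z| .
\end{equation}
The next two lemmas are proved in Appendices~\ref{A:W} and~\ref{A:Stokes}.

\begin{lemma}\label{L:W}
For $0<z\le z_*$ there are a symmetric solenoidal field $W_z\in H^1_0(\Omega)$, equal to $e_1$
in $\Sigma_z$, and a function $P_z$, with the following properties. Both are smooth in $(z,x)$
for $x\in\overline{F_z}$, and with $g_z=-\Delta W_z+\nabla P_z$ we have in $F_z$
\[
|W_z|\le C,\qquad |\partial_zW_z|\le C\gamma^{-1/2},\qquad |\nabla W_z|+|g_z|\le C\gamma^{-1}.
\]
\end{lemma}

Extend $g_z$ by zero. By \eqref{Poincare},
\begin{equation}\label{West}
\|\partial_zW_z\|\le C,\qquad \|\nabla W_z\|^2+\|g_z\|^2\le C|\log z|,\qquad
|(g_z,\phi)|\le C\|\phi\|^{1/2}\|\nabla\phi\|^{1/2}
\end{equation}
for $\phi\in H^1_0(F_z)$. For the last bound use
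$|(g_z,\phi)|^2\le C\|\gamma^{-1/2}\phi\|^2\le C\|\phi\|\|\gamma^{-1}\phi\|$. In particular,
$W_z$ has a limit $W_0$ in $L^2(\Omega)$ as $z\to0$.

\begin{lemma}\label{L:Stokes}
Let $0<z\le z_*$, and let $v\in H^2(F_z)\cap H^1_0(F_z)$ and $p\in H^1(F_z)$ solve
$-\Delta v+\nabla p=f$, $\divg v=0$. Then
\[
\|\nabla^2v\|_{L^2(F_z)}+\|\nabla p\|_{L^2(F_z)}\le C\|f\|_{L^2(F_z)},
\]
with $C$ independent of $z$.
\end{lemma}

Xie \cite{Xie} proved that $\|v\|_\infty^2\le(2\pi)^{-1}\|\nabla v\|\|\Delta v\|$ on every open
subset of $\R^3$, for $v\in H^1_0$ with $\Delta v\in L^2$. Let $A$ be the Dirichlet Stokes
operator in $L^2_\sigma(F_z)$. Lemma~\ref{L:Stokes} then gives
\begin{equation}\label{Agmon}
\|\nabla^2v\|_{L^2(F_z)}\le C\|Av\|,\qquad \|v\|_\infty^2\le C\|\nabla v\|\|Av\| .
\end{equation}

We also need two facts about the singular domain $F_0$. Let $H_*$ be the space of solenoidal
fields in $L^2(\R^3)$ that vanish outside $F_0$.

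\begin{lemma}\label{L:cusp}
(a) $C^\infty_{c,\sigma}(F_0)$ is dense in $H_*$.

(b) If $\phi\in H^1_0(\Omega)$ is symmetric and rigid in $\Sigma$, then $\phi=0$ in $\Sigma$
and $\phi\in H^1_0(F_0)$.
\end{lemma}

\begin{proof}
(a) A field in $L^2(F_0)$ orthogonal to $C^\infty_{c,\sigma}(F_0)$ is a gradient
$\nabla\theta$. We show that it is orthogonal to $H_*$. By truncation we may assume that
$\theta$ is bounded. Since points have zero capacity, we may then assume that $\theta$ vanishes
near $\pm e_3$. Away from these points $\partial F_0$ is smooth, so $\theta$ extends to
$H^1(\R^3)$. The claim follows.

(b) A symmetric rigid field has the form $ce_1$. In the gap,
$c^2\le|y|^2\int_{a_-}^{a_+}|\partial_3\phi|^2dx_3$ for almost every $y$. Since $|y|^{-2}$ is
not integrable at the origin of $\R^2$, we get $c=0$. Truncating and cutting off as in (a)
gives $\phi\in H^1_0(F_0)$.
\end{proof}

\subsection{Estimates up to contact}

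By a \emph{strong solution} on $[0,T]$ we mean a pair $(u,B)$ without contact, such that
$u\in\cS(0,T)$, $u=u_S$ in $S(t)$, and
\begin{equation}\label{strong}
\cR(u;\phi)=0\quad\text{for a.e. }t\text{ and all }\phi\in V(t).
\end{equation}
For smooth domains and $u_0\in V(0)$, a strong solution exists for a short time \cite{Ta}. By
\eqref{transport} it is a weak solution, and by Theorem~\ref{T1} it is unique. So if
$S_0=\Sigma_{z(0)}$ and $u_0$ is symmetric, the solution is symmetric. The body then translates
along $e_1$, and we can write
\[
S(t)=\Sigma_{z(t)},\qquad \ell=z',\qquad u=\ell W_z+v,\qquad v(t)\in H^1_{0,\sigma}(F_{z(t)}).
\]

\begin{proposition}\label{P:apriori}
For every $M>0$ there are $T_M,C_M>0$ with the following property. Every symmetric strong
solution on $[0,T]$ with $T\le T_M$, $0<z(0)\le T_M$ and $|\ell(0)|+\|\nabla v(0)\|\le M$
satisfies
\begin{equation}\label{apriori}
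\sup_{[0,T]}\big(|\ell|+\|\nabla v\|\big)
+\int_0^T\big(|\ell'|^2+\|\partial_tv\|^2+\|\nabla^2v\|_{L^2(F_z)}^2\big)\le C_M .
\end{equation}
Consequently, $u$ is bounded in $H^1(0,T;L^2)\cap L^2(0,T;H^1_0)\cap L^4(0,T;L^\infty)$ in
terms of $M$. The same bounds hold, with $\ell=0$ and $u=v$, for strong solutions of the
Navier-Stokes equations in a fixed domain $F_z$, $0<z\le z_*$, with zero boundary values.
\end{proposition}

\begin{proof}
Constants may depend on $M$. The energy equality bounds $|\ell|$ and $\int\|\nabla u\|^2$. In
particular, $z\le CT_M\le z_*$ for small $T_M$. We omit the index $z$ and put
\[
E=\|\nabla v\|^2,\qquad \lambda=|\log z|,\qquad h=\ell'W+\partial_tv,\qquad
f=\ell^2\partial_zW+u\cdot\nabla u .
\]
Then $\partial_tu+u\cdot\nabla u=h+f$. The field $\partial_tv$ is solenoidal in $\R^3$ and
vanishes outside $F_z$, so it belongs to $L^2_\sigma(F_z)$. Since $h=\ell'e_1$ in the body,
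$|\ell'|+\|\partial_tv\|\le C\|h\|$. Testing \eqref{strong} with $H^1_{0,\sigma}(F_z)$ and
with $W$ gives
\begin{align}
(h+f+\ell g+Av,\phi)&=0\qquad\text{for all }\phi\in L^2_\sigma(F_z),\label{eqv}\\
(h+f,W)_\vr+\ell\|\nabla W\|^2+(g,v)&=0.\label{eql}
\end{align}
For smooth $v$ vanishing on the moving boundary, we have
$\partial_tv=-\ell(W\cdot n)\partial_nv$ there. The Reynolds theorem and an integration by
parts then give
\[
E'=-2\int_{F_z}\Delta v\cdot\partial_tv-\ell\int_{\partial F_z}(W\cdot n)|\nabla v|^2
=-2\int_{F_z}\Delta v\cdot\partial_tv-\ell\int_{F_z}W\cdot\nabla|\nabla v|^2 .
\]
This identity extends to our $v$ by density, after the domain is fixed by $X$. By
\eqref{Agmon},
\begin{equation}\label{Hadamard}
E'\le2(Av,\partial_tv)+CE^{1/2}\|Av\| .
\end{equation}
Take $\phi=\partial_tv$ in \eqref{eqv} and add $\ell'$ times \eqref{eql}. Also take $\phi=Av$
in \eqref{eqv}. With \eqref{West} we obtain
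\[
\|h\|_\vr^2+(Av,\partial_tv)\le C\big(\|f\|+|\ell|\lambda+E^{1/2}\big)\|h\|,\qquad
\|Av\|\le\|h\|+\|f\|+C|\ell|\lambda .
\]
Combining these with \eqref{Hadamard} gives
$E'+c(\|h\|^2+\|Av\|^2)\le C(\|f\|^2+\ell^2\lambda^2+E)$. By \eqref{West} and \eqref{Agmon},
\[
\|f\|^2\le C+C\big(1+E^{1/2}\|Av\|\big)\big(\ell^2\lambda+E\big).
\]
We use Young's inequality and $|\ell|\le C$. The function
$\mathcal E=1+E+\frac c2\int_0^t(\|h\|^2+\|Av\|^2)$ then satisfies
\begin{equation}\label{ode}
\mathcal E'\le C\mathcal E^3(1+\ell^2\lambda^2).
\end{equation}
Let $\Gamma(z)=\int_0^z\log^2\sigma\,d\sigma$. As long as $\mathcal E\le2(1+M^2)$, we have
$\int_0^t|\ell'|\le C$, and therefore
\[
\int_0^t\ell^2\lambda^2=\ell\,\Gamma(z)\Big|_0^t-\int_0^t\ell'\,\Gamma(z)\le C\,\Gamma(CT_M).
\]
The right side tends to zero with $T_M$. By \eqref{ode} and continuity,
$\mathcal E\le2(1+M^2)$ on $[0,T]$ if $T_M$ is small. This proves \eqref{apriori}. The bounds
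on $u$ follow from \eqref{West} and \eqref{Agmon}. In a fixed domain the proof is the same,
with $\ell=0$ and without \eqref{eql}.
\end{proof}

\begin{lemma}\label{L:limit}
Let $(u^k,z^k)$ be symmetric solutions on a fixed compact time interval, satisfying
\eqref{apriori} uniformly. Assume that they are either strong solutions, or strong
Navier-Stokes solutions in fixed domains $F_{z^k}$ with $z^k\to0$. Then, along a subsequence,
$z^k\to z\ge0$ in $C^1$ and $u^k\to u$ in $C(L^2)$. The limit satisfies the bounds of
Proposition~\ref{P:apriori} and satisfies \eqref{strong} with $S(t)=\Sigma_{z(t)}$. It
satisfies the integral identity of Definition~\ref{def} and the energy equality.
\end{lemma}

\begin{proof}
The Arzel\`a-Ascoli theorem gives the convergence of $z^k$ and $v^k$, hence of $u^k$. The
bounds pass to the limit by weak compactness. The limit is symmetric and equals $z'e_1$ in
$\Sigma_z$.

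Fix a time $t_0$. If $z(t_0)>0$, let $\phi\in C^\infty_{c,\sigma}(\Omega)$ be rigid near
$\overline{\Sigma_{z(t_0)}}$. If $z(t_0)=0$, let $\phi\in C^\infty_{c,\sigma}(F_0)$. Then
$\phi$ is an admissible test field for $u^k$ when $k$ is large and $t$ is near $t_0$, and we
can pass to the limit. By separability, for almost every $t$ we get $\cR(u;\phi)=0$ for all
fields $\phi$ of this kind. If $z(t)>0$, they are dense in $V(t)$ (Appendix~\ref{A:weak}).

At almost every $t$ with $z(t)=0$ we have $\ell=0$ and $u=v\in H^2(F_0)$. The field
$\partial_tu+u\cdot\nabla u-\Delta u\in L^2(F_0)$ is orthogonal to $C^\infty_{c,\sigma}(F_0)$,
and hence to $H_*$ by Lemma~\ref{L:cusp}(a). By Lemma~\ref{L:cusp}(b), $\cR(u;\phi)=0$ for all
symmetric $\phi\in V(t)$. The functional $\cR(u;\cdot)$ is invariant under the reflections, so
it vanishes on all of $V(t)$. This proves \eqref{strong}. The last assertion follows from
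\eqref{strong} and \eqref{transport}; all terms are integrable because
$u\in L^4(L^\infty)\cap L^2(H^1)$.
\end{proof}

\subsection{The motion of the body}

Let $K$ be $W_0$ minus its orthogonal projection onto $H_*$. This field is symmetric and
solenoidal in $\R^3$. It equals $e_1$ in $\Sigma$, vanishes outside $\Omega$, and is the
gradient of a harmonic function in $F_0$. Put
\[
m_*=\vr_S|\Sigma|+\int_{F_0}|K|^2=(W_0,K)+(\vr_S-1)|\Sigma| .
\]
The field $K$ is not constant in $F_0$. Indeed, continuity of the normal component across
$\partial\Omega$ would make the constant $0$, and continuity across $\partial\Sigma$ would make
it $e_1$. Since $\nabla K$ is a trace-free symmetric matrix, there are a unit vector $\xi$ and
a ball in $F_0$, disjoint from the symmetry planes, on which $\xi\cdot\nabla K\,\xi>0$. Let
$\beta$ be a bump function in this ball and $\nu\perp\xi$ a unit vector. Then
\[
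\curl\big(k^{-1}\beta\sin(k\nu\cdot x)\,\xi\times\nu\big)=\beta\cos(k\nu\cdot x)\,\xi+O(k^{-1}).
\]
We take $k$ large and add the reflected copies. This gives a symmetric
$v_0\in C^\infty_{c,\sigma}(F_0)$ with
\[
\kappa:=m_*^{-1}(v_0,v_0\cdot\nabla K)>0 .
\]
For small $\eps>0$ and $\zeta\in[\kappa/4,\kappa]$ consider the data
\begin{equation}\label{data}
z(0)=\zeta\eps^2,\qquad u_0=v_0-\kappa\eps\,W_{z(0)},\qquad\text{and put}\quad T=3\eps .
\end{equation}
Proposition~\ref{P:apriori} applies with $M$ independent of $\eps$ and $\zeta$.

\begin{lemma}\label{L:path}
As $\eps\to0$, the strong solution with data \eqref{data} satisfies
\begin{equation}\label{path}
z(t)=\Big(\zeta-\frac\kappa2\Big)\eps^2+\frac\kappa2(t-\eps)^2+o(\eps^2),
\end{equation}
uniformly in $\zeta$ and in those $t\le3\eps$ up to which it exists.
\end{lemma}

\begin{proof}
Since $z=O(\eps)$, the support of $v_0$ stays in the fluid. Let $w=u-v_0=\ell W_z+\tilde v$,
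where $\tilde v=v-v_0$. Testing \eqref{strong} with $w$ gives
\[
\tfrac12\tfrac d{dt}\|w\|_\vr^2+\|\nabla w\|^2=(\Delta v_0-u\cdot\nabla v_0,w)\le C\|w\| .
\]
Since $\|w(0)\|\le C\eps$, it follows that
\begin{equation}\label{small}
\|w\|+|\ell|+\|\tilde v\|\le C\eps,\qquad z\le C\eps^2,\qquad
\int_0^t\|\nabla w\|\le C\eps^{3/2}.
\end{equation}

Fix $\alpha>0$. By Lemma~\ref{L:cusp}(a) there is $\varphi\in C^\infty_{c,\sigma}(F_0)$ with
$\|W_0-\varphi-K\|\le\alpha$. For small $\eps$, the field $\psi=W_{z(t)}-\varphi$ lies in
$V(t)$, with $\|\psi-K\|\le2\alpha$ and $\|\psi\|_\infty\le C_\alpha$. We have
$(w,\psi)_\vr=(w,\psi)+(\vr_S-1)|\Sigma|\ell$. So \eqref{strong} gives
\begin{align*}
\frac d{dt}(w,\psi)_\vr={}&(\Delta v_0-v_0\cdot\nabla v_0,\psi)
-\ell\|\nabla W_z\|^2-(g_z,\tilde v)\\
&+\ell(w,\partial_zW_z)-(u\cdot\nabla w+w\cdot\nabla v_0,\psi)+(\nabla w,\nabla\varphi).
\end{align*}
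Since $(\Delta v_0,K)=0$, the first term equals $m_*\kappa+O(\alpha)$. The time integral of the
second term is $-\int_{z(0)}^{z(t)}\|\nabla W_\sigma\|^2d\sigma=O(\eps^2|\log\eps|)$. The third
term is $O(\eps^{1/2})$ by \eqref{West}, \eqref{apriori} and \eqref{small}. The time integral
of the second line is at most $C_\alpha\eps^{3/2}$ in absolute value. Thus, for fixed $\alpha$,
\[
(w,\psi)_\vr\Big|_0^t=m_*\kappa t+O(\alpha\eps)+o(\eps).
\]
On the other hand,
\[
(w,\psi)_\vr=\ell(W_z,\psi)_\vr+(\tilde v,\psi)=m_*\ell+(\tilde v,K)+O(\alpha\eps)+o(\eps).
\]
The fields $\tilde v/\eps$ are bounded in $L^2$, solenoidal, and supported in $\overline{F_z}$.
Every weak limit of them as $\eps\to0$ therefore lies in $H_*$. Since $K\perp H_*$, we get
$(\tilde v,K)=o(\eps)$, uniformly in $t$ and $\zeta$. As $\alpha$ is arbitrary,
$\ell(t)=\kappa(t-\eps)+o(\eps)$. Integration gives \eqref{path}.
\end{proof}

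\subsection{Construction of the two solutions}

\begin{proof}[Proof of Theorem~\ref{T2}]
Fix $\eps$ so small that the error in \eqref{path} is at most $\kappa\eps^2/8$. We also require
that $T=3\eps$ is admissible in Proposition~\ref{P:apriori} with $C_M$ in place of $M$. Let
$(u^\zeta,z^\zeta)$ be the maximal strong solution with data \eqref{data}. By \eqref{apriori}
and local existence, either it exists on $[0,T]$, or $z^\zeta$ tends to zero at some time in
$(0,T]$. Let $I$ be the set of $\zeta\in[\kappa/4,\kappa]$ for which the first case occurs. By
\eqref{path},
\begin{equation}\label{I}
\kappa\in I,\qquad \kappa/4\notin I,\qquad z^\zeta(T)\ge\kappa\eps^2\quad\text{for }\zeta\in I .
\end{equation}

\noindent\textbf{Step 1: $I$ is relatively open.}
Let $\zeta\in I$ and $2\mu=\min_{[0,T]}z^\zeta>0$. Suppose $\zeta_k\to\zeta$ with
$\zeta_k\notin I$. Let $t_k$ be the first time at which $z^{\zeta_k}=\mu$. The functions
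$z^{\zeta_k}$ are uniformly Lipschitz, so we may assume $t_k\to\bar t>0$. By
Lemma~\ref{L:limit} and Theorem~\ref{T1}, $z^{\zeta_k}\to z^\zeta$ on $[0,\bar t)$. Hence
$z^\zeta(\bar t)=\mu$, which is impossible.

\medskip\noindent\textbf{Step 2: the solution that leaves the wall.}
By Step~1 and \eqref{I}, $\zeta_*=\inf I$ does not belong to $I$. Take $\zeta_k\in I$ with
$\zeta_k\to\zeta_*$. Lemma~\ref{L:limit} gives a weak solution $(u_2,z)$ on $[0,T]$ with the
data \eqref{data} for $\zeta_*$. It satisfies $z\in H^2(0,T)$, $z\ge0$, $z(0)>0$ and $z(T)>0$.

If $z$ had no zero, Theorem~\ref{T1} would give $z^{\zeta_*}=z$ for as long as $z^{\zeta_*}$ is
defined. Then $\zeta_*$ would belong to $I$. So $z$ has a first zero $T_*\in(0,T)$. This is an
interior minimum, so $\ell(T_*)=0$.

We check that $u_2\in L^\infty(0,T;H^1_0)$. Since $\ell\in C^{1/2}$, we have
$0\le z(t\pm\sigma)\le z(t)\pm\sigma\ell(t)+C\sigma^{3/2}$. If $z(t)$ is small, then $t$ is
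away from $0$ and $T$, and we may take $\sigma=z(t)^{2/3}$. This gives $|\ell|\le Cz^{1/3}$.
So $\ell^2|\log z|$ is bounded, and the claim follows from \eqref{West} and \eqref{apriori}.

\medskip\noindent\textbf{Step 3: the solution that stays at the wall.}
We have $z_k:=z^{\zeta_k}(T_*)\to0$ and $\|\nabla v^{\zeta_k}(T_*)\|\le C_M$. Since
$\ell(T_*)=0$, we also have $v^{\zeta_k}(T_*)\to u_2(T_*)$ in $L^2$. Solve the Navier-Stokes
equations in the fixed smooth domain $F_{z_k}$, starting from $v^{\zeta_k}(T_*)$ at time $T_*$.
By classical local existence and uniqueness, and by Proposition~\ref{P:apriori}, there is a
symmetric strong solution on $[T_*,T]$, with bounds uniform in $k$. Lemma~\ref{L:limit} gives a
limit $\hat u$ that satisfies \eqref{strong} with $S(t)=\Sigma$, and
$\hat u(T_*)=u_2(T_*)$.

Define $(u_1,B_1)$ as $(u_2,B_2)$ on $[0,T_*]$, and as $\hat u$ with the body at rest on
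$[T_*,T]$. Then $u_1$ has the regularity stated in (i) and satisfies \eqref{strong} on $(0,T)$.
By \eqref{transport}, it is a weak solution and satisfies the energy equality. Properties (ii)
and (iii) hold by construction. Finally, $u_1=0$ in $\Sigma$ for $t>T_*$, while $u_2=z'e_1$ in
$\Sigma\cap\Sigma_z$ and $z'\not\equiv0$ on $(T_*,T)$. Hence $u_1\ne u_2$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Test functions - proof of Lemma \ref{L:weak}}\label{A:weak}

Let $\cV(t)$ be the set of fields in $C^\infty_{c,\sigma}(\Omega)$ that are rigid near
$\overline{S(t)}$. If $\overline{S(t)}\subset\Omega$, then $\cV(t)$ is dense in $H(t)$ and in
$V(t)$. To see this, subtract the extension $\Ext$ of the rigid part and use the usual density
theorems in the Lipschitz set $\Omega_F(t)$.

For $\phi\in\cV(0)$ and smooth $\vartheta$ with $\vartheta(T)=0$, the field
$\vartheta(t)X_*\phi$ is admissible in Definition~\ref{def}. Hence $(u,X_*\phi)_\vr$ agrees
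almost everywhere with an absolutely continuous function, whose value at $0$ is
$(u_0,\phi)_\vr$. The forms $(X_*\cdot,X_*\cdot)_\vr$ are uniformly equivalent scalar products
on $H(0)$ and are Lipschitz in $t$. Since $X_*^{-1}u$ is bounded in $H(0)$, it has a weakly
continuous representative with initial value $u_0$. For this representative, \eqref{weak}
holds for all finite sums $\psi=\sum\vartheta_j(t)X_*\phi_j$.

By \eqref{push}, $X_*$ is an isomorphism from $H^1(t_1,t_2;H(0))\cap L^4(t_1,t_2;V(0))$ onto
$\cT(t_1,t_2)$. Mollifying in time in the first space shows that these finite sums are dense.
Both sides of \eqref{weak} are continuous on $\cT(t_1,t_2)$, because
$u\otimes u\in L^{4/3}(0,T;L^2)$.\qed

\subsection{The linear problem - proof of Lemma \ref{L:lin}}\label{A:lin}

By \eqref{transport}, a solution in $\cS(0,T)$ satisfies
$\frac12\frac d{dt}\|v\|_\vr^2+\|\nabla v\|^2=(f,v)$. This gives uniqueness and
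\begin{equation}\label{A1}
\|v(t)\|^2+\int_0^t\|\nabla v\|^2\le C\|v_0\|^2+C\Big(\int_0^t\|f\|\Big)^2 .
\end{equation}

First let $b=\Lambda$. We use Galerkin approximations $v=\sum c_j(t)X_*\phi_j$, where the
$\phi_j\in\cV(0)$ span a dense subspace of $V(0)$. Test with
$\dot v=\sum c_j'X_*\phi_j=\partial_tv+[\Lambda,v]$. Since $\divg\Lambda=0$, an integration by
parts gives $|(\nabla v,\nabla[\Lambda,v])|\le C\|\nabla v\|^2$. Hence
\[
\tfrac d{dt}\|\nabla v\|^2+c\|\partial_tv\|^2\le C\big(\|f\|^2+\|\nabla v\|^2\big).
\]
We apply Gronwall's lemma and pass to the limit. At almost every time the limit solves a
stationary Stokes problem in $\Omega_F(t)$ with rigid boundary values. So
$\|v\|_{H^2(\Omega_F(t))}\le C(\|f\|+\|\partial_tv\|+\|\nabla v\|)$, uniformly in $t$
\cite[Chapter IV]{Ga}. The construction can be started at any time $\sigma$. By uniqueness,
\begin{equation}\label{A2}
\|\nabla v(t)\|^2+\int_\sigma^t\cN(v)^2\le C\Big(\|\nabla v(\sigma)\|^2+\int_\sigma^t\|f\|^2\Big),
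\qquad 0\le\sigma<t\le T .
\end{equation}

For general $b$ we move $\vr(b-\Lambda)\cdot\nabla v$ to the right side. Its norm is at most
\[
C\eps_0\,\cN(v)+C(1+\|b^\sharp\|_\infty)\|\nabla v\| .
\]
Let $\eps_0$ be small. Then \eqref{A2} and the contraction principle solve \eqref{lin} on every
interval on which $\int(1+\|b^\sharp\|_\infty^2)$ is small. Finitely many such intervals cover
$[0,T]$. This proves (a), and \eqref{A2} for general $b$.

Integrating \eqref{A2} over $\sigma\in(0,t)$ and using \eqref{A1} gives \eqref{linest}. Part
(b) follows by approximating $v_0$ by elements of $V(0)$, and $f$ by $f1_{\{t>1/k\}}$.\qed

\subsection{Extension of the body velocity - proof of Lemma \ref{L:W}}\label{A:W}

Primes denote horizontal components and derivatives. Let $\chi(y)$ be a smooth radial cut-off,
equal to $1$ for $|y|\le r_0$ and supported in $\{|y|<2r_0\}$. In $G$ put
$\sigma=(a_+-x_3)/\gamma$, so that $\sigma=0$ on the wall and $\sigma=1$ on the body. Define
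\[
\Theta=\frac{\gamma\sigma^2}2e_1-\frac z4(3\sigma^2-2\sigma^3)\,y\in\R^2,\qquad
W=(-\partial_3\Theta,\divg'\Theta),\qquad P=-\frac{3z}{4\gamma^2}+\partial_3W_3 .
\]
Then $\divg W=0$ and
\[
W'=\sigma e_1-\frac{3z}{2\gamma}\sigma(1-\sigma)\,y,\qquad
\partial_3^2W'=\frac{3zy}{\gamma^3}=\nabla'\Big(-\frac{3z}{4\gamma^2}\Big).
\]
Therefore $-\Delta W+\nabla P=(-\Delta'W'+\nabla'\partial_3W_3,\,-\Delta'W_3)$.

Say that a function has \emph{order} $k$ if it is a finite sum of terms
$\sigma^j\gamma^{-l}\pi(y,z)$, where $\pi$ is a homogeneous polynomial of degree $k+2l$. Such a
function is $O(\gamma^{k/2})$. We have
\[
\nabla'\sigma=\frac{y+\frac z2e_1-2\sigma y}{\gamma},\qquad
\partial_z\sigma=\frac{\sigma(y_1-\frac z2)}{\gamma},\qquad \partial_3\sigma=-\frac1\gamma .
\]
So $\nabla'$ and $\partial_z$ lower the order by one, and $\partial_3$ lowers it by two. Since
$\Theta$ has order $2$, $W'$ has order $0$ and $W_3$ has order $1$. This gives all the stated
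bounds in $G$.

It remains to extend $W$. We have $W=\curl\Psi^+$ with $\Psi^+=(-\Theta_2,\Theta_1,0)$. On the
wall, $\Theta$ and $\nabla\Theta$ vanish. On the body they agree with the value and gradient of
the polynomial
\[
\Theta_S=(a_--x_3+\tfrac12\gamma)e_1-\tfrac z4y .
\]
Here $-\partial_3\Theta_S=e_1$ and $\divg'\Theta_S=-(x_1-z)+y_1-\frac z2=0$. Hence the
corresponding potential $\Psi_S^+$ has curl $e_1$. Reflection gives potentials $\Psi^-$ and
$\Psi_S^-$ for the lower gap.

Then $\Psi_S^+-\Psi_S^-=\nabla\vartheta$ for a polynomial $\vartheta$ in $(z,x)$. Let
$\mu(x_3)$ be smooth, equal to $1$ near the upper gap and to $0$ near the lower gap. The field
$\Psi_S=\Psi_S^-+\nabla(\mu\vartheta)$ has curl $e_1$ and equals $\Psi_S^\pm$ near the
respective gaps. For small $z_*$, choose a smooth function $\eta_0$, independent of $z$, equal
to $1$ near $\partial\Sigma_z\cap\{|y|\ge r_0\}$ and to $0$ near
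$\partial\Omega\cap\{|y|\ge r_0\}$. Extend $P$ evenly in $x_3$ and set, in $F_z$,
\[
W_z=\curl\big(\chi\Psi^\pm+(1-\chi)\eta_0\Psi_S\big),\qquad P_z=\chi P .
\]
The potential agrees to first order with $\Psi_S$ on $\partial\Sigma_z$ and with $0$ on
$\partial\Omega$. So $W_z$ has the required boundary values. For $|y|\ge r_0$, all derivatives
are bounded uniformly in $z$. Averaging over the reflections makes $W_z$ symmetric and
preserves the bounds.\qed

\subsection{The Stokes problem in a closing gap - proof of Lemma \ref{L:Stokes}}\label{A:Stokes}

Norms are taken over $F_z$, or over $G$ for functions defined only there. We keep $\chi$ and
$\sigma$ from Appendix~\ref{A:W}. We argue in the upper gap; the lower one is treated in the
same way. Put
\[
N=\|\gamma^{-1}\nabla v\|+\|f\|,\qquad L=(N\|f\|)^{1/2}.
\]
Then $\|f\|\le L\le N<\infty$. We will show that $N^2\le CLN$, which implies $N\le C\|f\|$.

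\medskip\noindent\textbf{Step 1: local estimates.}
Cover $F_z$ by balls $B(x,\rho)$ with $\rho=c\gamma(x)$ and $c$ small, such that the doubled
balls have bounded overlap. On each doubled ball, $\gamma$ is comparable to $\rho$. Each doubled
ball meets at most one of $\partial\Omega$ and $\partial\Sigma_z$, and this boundary is
uniformly smooth after rescaling. The interior and boundary estimates for the Stokes system
\cite[Chapter IV]{Ga} bound the $L^2$ norms of $\nabla^2v$ and $\nabla p$ on the ball by those
of $f$, $\rho^{-1}\nabla v$ and $\rho^{-2}v$ on the doubled ball. Summing and using
\eqref{Poincare}, we get
\begin{equation}\label{cell}
\|\gamma^\alpha\nabla^2v\|+\|\gamma^\alpha\nabla p\|
\le C\big(\|f\|+\|\gamma^{\alpha-1}\nabla v\|\big),\qquad \alpha=0,\tfrac12 .
\end{equation}
The case $\alpha=0$ shows that the lemma follows from $N\le C\|f\|$. The energy estimate
$\|\nabla v\|\le C\|f\|$ gives $\|\gamma^{-1/2}\nabla v\|^2\le N\|\nabla v\|\le CL^2$. So the
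case $\alpha=\frac12$ yields
\begin{equation}\label{lower}
\|\gamma^{-1/2}\nabla v\|+\|\gamma^{1/2}\nabla^2v\|+\|\gamma^{1/2}\nabla p\|\le CL .
\end{equation}
In particular, the $L^2$ norms of $\gamma^{-1}\nabla v$, $\nabla^2v$ and $\nabla p$ over
$\{|y|\ge r_0\}$ are $O(L)$.

\medskip\noindent\textbf{Step 2: horizontal derivatives.}
For $j=1,2$ put
\[
\beta_j=\sigma\,\partial_ja_-+(1-\sigma)\,\partial_ja_+,\qquad
w^j=\chi(\partial_jv+\beta_j\partial_3v).
\]
The vector field $\partial_j+\beta_j\partial_3$ is tangent to both surfaces, so
$w^j\in H^1_0(G)$. We have $|\beta_j|\le C\gamma^{1/2}$, $|\nabla'\beta_j|\le C$ and
$|\partial_3\beta_j|\le C\gamma^{-1/2}$. By \eqref{lower},
\begin{equation}\label{wj}
\|\nabla w^j-\chi\nabla\partial_jv\|\le CL .
\end{equation}
Since $\divg v=0$, we have $\divg(\partial_jv+\beta_j\partial_3v)=\nabla\beta_j\cdot\partial_3v$
and $\chi\partial_3v_3=\sum_{k=1}^2(\chi\beta_k\partial_3v_k-w^k_k)$. Therefore
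\[
|\divg(\chi w^j)|\le C|\nabla v|+C\gamma^{-1/2}\big(|w^1|+|w^2|\big).
\]
Let $J=\|\nabla w^1\|+\|\nabla w^2\|$. By \eqref{Poincare} and \eqref{lower},
$\|\gamma^{-1/2}\divg(\chi w^j)\|\le C(L+J)$. Differentiate the Stokes system in $x_j$ and test
with $\chi w^j$:
\[
\int_G\nabla\partial_jv:\nabla(\chi w^j)
=\int_G\partial_jp\,\divg(\chi w^j)-\int_Gf\cdot\partial_j(\chi w^j)\le CL(L+J).
\]
By \eqref{lower} and \eqref{wj}, the left side is at least $\|\nabla w^j\|^2-CLJ$. Hence
$J\le CL$. With \eqref{Poincare}, \eqref{lower} and \eqref{wj} we conclude that
\begin{equation}\label{horizontal}
\|\nabla\nabla'v\|+\|\gamma^{-1}\nabla'v\|+\|\gamma^{-1}\partial_3v_3\|\le CL .
\end{equation}
Put $f_1=\nabla'p-\partial_3^2v'=f'+\Delta'v'$. Since $\partial_3^2v_3=-\partial_3\divg'v'$,
the equations give
\begin{equation}\label{hydro}
\|f_1\|+\|\partial_3p\|\le CL .
\end{equation}

\medskip\noindent\textbf{Step 3: the Reynolds equation.}
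Let $k=\frac12(x_3-a_-)(a_+-x_3)$. All integrals in $x_3$ are over $(a_-,a_+)$, and
$\int k\,dx_3=\gamma^3/12$. Define
\[
Q=\int v'\,dx_3=-\int k\,\partial_3^2v'\,dx_3,\qquad \bar p=\frac{12}{\gamma^3}\int kp\,dx_3 .
\]
Then $\divg'Q=0$ and $|p-\bar p|\le\int|\partial_3p|\,dx_3$. Differentiating
$\int k(p-\bar p)\,dx_3=0$, we find
\[
Q=-\frac{\gamma^3}{12}(\nabla'\bar p-f_2),\qquad
f_2=\frac{12}{\gamma^3}\int\big(kf_1+(p-\bar p)\nabla'k\big)dx_3 .
\]
We have $|k|\le\gamma^2$ and $|\nabla'k|\le C\gamma^{3/2}$. Hence
$|f_2|\le C\gamma^{-1}\int(|f_1|+|\partial_3p|)\,dx_3$, and \eqref{hydro} gives
$\int\gamma|f_2|^2dy\le CL^2$.

Normalize $p$ so that $\bar p$ has mean zero on the annulus $\{r_0<|y|<2r_0\}$. By the formula
for $Q$ and Poincar\'e's inequality, the $H^1$ norm of $\bar p$ on this annulus is $O(L)$. Test
$\divg'Q=0$ with $\gamma^{-2}\chi^2\bar p$, and put $\pi=\chi\bar p$. The terms containing
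$\nabla'\chi$ are $O(L^2)$, so
\[
\int(\nabla'\pi-\chi f_2)\cdot(\gamma\nabla'\pi-2\pi\nabla'\gamma)\,dy\le CL^2 .
\]
The weight produces a term of favourable sign:
$-2\int\pi\nabla'\pi\cdot\nabla'\gamma=\int\pi^2\Delta'\gamma=4\int\pi^2$. Since
$|\nabla'\gamma|\le2\gamma^{1/2}$, Young's inequality gives
$\int(\gamma|\nabla'\pi|^2+\pi^2)\,dy\le CL^2$. In terms of the norm over $G$,
\begin{equation}\label{pbar}
\|\chi\nabla'\bar p\|\le CL .
\end{equation}

\medskip\noindent\textbf{Step 4: conclusion.}
Multiply $-\partial_3^2v'=f_1-\nabla'\bar p-\nabla'(p-\bar p)$ by $\chi^2\gamma^{-2}v'$ and
integrate over $G$:
\[
\|\chi\gamma^{-1}\partial_3v'\|^2
=\int_G\chi^2\gamma^{-2}v'\cdot(f_1-\nabla'\bar p)+\int_G(p-\bar p)\divg'(\chi^2\gamma^{-2}v').
\]
By \eqref{Poincare}, $\|\gamma^{-2}v\|+\|\gamma\divg'(\chi^2\gamma^{-2}v')\|\le CN$. Also
$\|\gamma^{-1}(p-\bar p)\|\le\|\partial_3p\|$. By \eqref{hydro} and \eqref{pbar}, the right
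side is at most $CLN$. Together with \eqref{lower} and \eqref{horizontal}, this gives
$N^2\le CLN$.\qed

\begin{thebibliography}{99}\small

\bibitem{BN} F. Brandt and V. Nguyen, \emph{Existence of global weak solutions for a simplified
Ericksen-Leslie fluid interacting with a rigid body}, arXiv:2611.20677.

\bibitem{CNM} N. V. Chemetov, \v S. Ne\v casov\'a and B. Muha, \emph{Weak-strong uniqueness for
fluid-rigid body interaction problem with slip boundary condition}, J. Math. Phys. 60 (2019);
arXiv:1710.01382.

\bibitem{CST} C. Conca, J. San Mart\'in and M. Tucsnak, \emph{Existence of solutions for the
equations modelling the motion of a rigid body in a viscous fluid}, Comm. Partial Differential
Equations 25 (2000), 1019--1042.

\bibitem{DLTZ} H. Dong, H. Li, H. Teng and P. Zhang, \emph{Higher derivative estimates for Stokes
equations with closely spaced rigid inclusions in three dimensions}, arXiv:2512.00866.

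\bibitem{FS} R. Farwig and H. Sohr, \emph{Generalized resolvent estimates for the Stokes system in
bounded and unbounded domains}, J. Math. Soc. Japan 46 (1994), 607--643.

\bibitem{Fe} E. Feireisl, \emph{On the motion of rigid bodies in a viscous incompressible fluid},
J. Evol. Equ. 3 (2003), 419--441.

\bibitem{Ga} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier-Stokes
Equations. Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{GS} O. Glass and F. Sueur, \emph{Uniqueness results for weak solutions of two-dimensional
fluid-solid systems}, Arch. Ration. Mech. Anal. 218 (2015), 907--944.

\bibitem{HK} M. Hillairet and T. Kela\"i, \emph{Justification of lubrication approximation: an
application to fluid/solid interactions}, arXiv:1506.04690.

\bibitem{HT09} M. Hillairet and T. Takahashi, \emph{Collisions in three-dimensional fluid structure
interaction problems}, SIAM J. Math. Anal. 40 (2009), 2451--2477.

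\bibitem{HT10} M. Hillairet and T. Takahashi, \emph{Blow up and grazing collision in viscous fluid
solid interaction systems}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 27 (2010), 291--313.

\bibitem{IW} A. Inoue and M. Wakimoto, \emph{On existence of solutions of the Navier-Stokes equation
in a time dependent domain}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 24 (1977), 303--319.

\bibitem{Ka} T. Kato, \emph{Strong $L^p$-solutions of the Navier-Stokes equation in $\R^m$, with
applications to weak solutions}, Math. Z. 187 (1984), 471--480.

\bibitem{KS} H. Kozono and H. Sohr, \emph{Remark on uniqueness of weak solutions to the
Navier-Stokes equations}, Analysis 16 (1996), 255--271.

\bibitem{MT} D. Maity and T. Takahashi, \emph{Uniqueness and regularity of weak solutions of a
fluid-rigid body interaction system under the Prodi-Serrin condition}, preprint, 2023.

\bibitem{MNR} B. Muha, \v S. Ne\v casov\'a and A. Rado\v sevi\'c, \emph{A uniqueness result for 3D
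incompressible fluid-rigid body interaction problem}, J. Math. Fluid Mech. 23 (2021);
arXiv:1904.05102.

\bibitem{MNR2} B. Muha, \v S. Ne\v casov\'a and A. Rado\v sevi\'c, \emph{On the regularity of weak
solutions to the fluid-rigid body interaction problem}, arXiv:2211.03080.

\bibitem{St} V. N. Starovoitov, \emph{Nonuniqueness of a solution to the problem on motion of a rigid
body in a viscous incompressible fluid}, J. Math. Sci. 130 (2005), 4893--4898.

\bibitem{Ta} T. Takahashi, \emph{Analysis of strong solutions for the equations modeling the motion
of a rigid-fluid system in a bounded domain}, Adv. Differential Equations 8 (2003), 1499--1532.

\bibitem{Xie} W. Xie, \emph{A sharp pointwise bound for functions with $L^2$-Laplacians and zero
boundary values of arbitrary three-dimensional domains}, Indiana Univ. Math. J. 40 (1991),
1185--1192.

\end{thebibliography}
\end{document}
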